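# Weak adiabatic limit for massless fields on the Schwarzschild spacetime

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a self-interacting massless scalar field on an asymptotically flat spacetime in which a Schwarzschild black hole forms. The interaction has no spatial cutoff outside the hole. We prove that, in every order of renormalized perturbation theory, the Wightman and Green functions converge at late times to stationary limits. The limits do not depend on the profile with which the interaction is switched on, nor on the initial state within a natural class. In particular, loop corrections to the Hawking radiation show no secular growth. The result holds for all vertices of dimension at least eight, which includes the derivative self-interactions of a Goldstone boson of degree at least four. It does not cover the $\varphi^4$ model.

## 1 Introduction

A black hole formed by collapse radiates, and a free quantum field on such a background settles down to a stationary state [Haw75, Unr76]. For an interacting field, the algebra of observables can be constructed order by order on any globally hyperbolic spacetime [EG73, BF00, HW01, HW02]. That construction is local and says nothing about late times.

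A correction of order $n$ to an expectation value is an integral of $n$ vertices over the past of the observer. This region grows without bound and contains the radiation emitted by the hole. The problem addressed here is whether the corrections nevertheless converge, that is, whether the weak adiabatic limit exists.

### 1.1 Earlier results

**Free fields.** The Hawking effect was analyzed in [FH90, Bac99]. The Unruh state on the Schwarzschild spacetime was constructed and shown to be Hadamard in [DMP11]. For recent work on this state see [HK26, Uni26]. We claim no novelty for the free theory.

**Interacting fields near horizons.** A two-dimensional model was studied in low orders in [LU83]. In four dimensions, Akhmedov, Godazgar and Popov found two-loop corrections that grow with time for a massive field [AGP16]. Relaxation in all orders is known for massive fields on de Sitter space [MM11, Hol13], where correlations decay exponentially. We know of no all-order result for a radiating, asymptotically flat black hole.

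**Minkowski spacetime.** The weak adiabatic limit with massless particles was established by Blanchard and Seneor [BS75] and, for a large class of models, by Duch [Duc17]. Duch assigns an infrared index to the distributions of the theory and follows it through two operations, the product and the causal splitting. A commutator removes the one contribution that would spoil the induction. Our argument has a similar outline, and we borrow this terminology.

### 1.2 Summary of results

The main result is Theorem 7.2. Let $\mathcal L$ be an interaction whose monomials have dimension at least $8$, for example $(\nabla_\mu\varphi\nabla^\mu\varphi)^2$. Let $O(t)$ be a product of interacting fields translated by the Killing time $t$. The fields may be composite and may be localized on the horizon. Then every perturbative coefficient of the expectation value of $O(t)$ in the incoming vacuum converges as $t\to\infty$. The error is $O(t^{-\kappa})$, with $\kappa>0$ independent of the order.

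### 1.3 Structure of the paper and notation

Section 2 defines the model and Section 3 explains the idea of the proof. Sections 4–6 contain intermediate results, which are combined in Section 7.

The signature is $(+,-,-,-)$, and $\langle t\rangle=1+|t|$. Points of the unit sphere are denoted by $\mathbf n$. The symbols $\nabla$, $\Delta$, $\Omega_a$ denote its gradient, Laplacian and rotation fields. The integer $k'$ depends on $k$ and may change from line to line.

## 2 The model

### 2.1 Spacetime

Fix a mass $M>0$ and radii $r_0<r_1<2M$ close to $2M$. Let $v$ and $u$ be the advanced and retarded Eddington–Finkelstein times. Choose $\tau=v-h(r)$ with $h'>0$ and $(1-2M/r)h'<2$, so that $d\tau$ is timelike, and such that
$$\tau=u+\log r\quad\text{for large }r .$$
Minkowski spacetime has a time function of the same form. For large $r$ the metric is
$$(1-2M/r)\,du^2+2\,du\,dr-r^2d\mathbf n^2, \tag{2.1}$$
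with $M=0$ in the flat case.

Let $\mathbf g$ be a smooth metric on $\mathbb R_\tau\times\mathbb R^3$, with $d\tau$ timelike, such that:

1. it is the Minkowski metric for $\tau\le-1$ and is independent of $\tau$ for $\tau\ge0$;
2. it is the Schwarzschild metric in $\mathcal M_+:=\{\tau\ge0,\ r\ge r_0\}$;
3. for large $r$ it is (2.1) with $M$ replaced by $M\vartheta(\tau)$, where $\vartheta$ is a smooth step function.

Such metrics are obtained by interpolating lapse, shift and spatial metric. No field equation is imposed on the formation process. We put $\Sigma=\{\tau=0\}$. Future-directed causal curves can only leave $\mathcal M_+$ through $r=r_0$. Hence a solution of $\Box\phi=0$ in $\mathcal M_+$ is determined by its data on $\Sigma\cap\mathcal M_+$.

### 2.2 Cells

A *cell* is a pair $c=(R,\mathbf n_0)$ with $R\ge R_1$, where $R_1$ is large. Put $\epsilon=R^{-1/2}$ and introduce *cell coordinates* $(\tau,\varrho,\xi)$ by $r=Re^\varrho$ and $\mathbf n=\exp_{\mathbf n_0}(\epsilon\xi)$. Then
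$$\mathbf g_\epsilon:=R^{-1}\mathbf g=(\epsilon^2-2M\vartheta\epsilon^4e^{-\varrho})(d\tau-d\varrho)^2+2e^\varrho(d\tau-d\varrho)\,d\varrho-e^{2\varrho}\epsilon^{-2}d\mathbf n^2 . \tag{2.2}$$
On bounded coordinate domains this family extends smoothly through $\epsilon=0$, with $d\tau$ timelike. This scaling is the edge geometry at null infinity of Hintz and Vasy [HV23].

We measure spatial distances with a complete metric equal to $r^{-2}dr^2+r\,d\mathbf n^2$ for large $r$. By (2.2), causal curves have bounded speed. In particular, the level sets of $\tau$ are Cauchy surfaces.

Choose compactly supported smooth functions $f_1,f_2$ with $\int f_1=1$ and $\pi\int_0^\infty f_2=1$. Put
$$\chi_c=f_1(\log(r/R))\,f_2(R|\mathbf n-\mathbf n_0|^2),\qquad dc=dR\,d\mathbf n_0 .$$
Then $\int\chi_c\,dc=1$ for large $r$, and $\chi_c$ is smooth in $\epsilon$ and the cell coordinates. We treat the compactly supported remainder $1-\int\chi_c\,dc$ as one more cell, with $R=1$ and unit measure. Uniformity in $c$ is not an issue for this cell.

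### 2.3 Wick algebra and time-ordered products

Let $w_{\rm in}$ be the bisolution of $\Box$ which equals the Minkowski vacuum two-point function for $\tau<-1$. It defines a quasi-free Hadamard state $\omega_{\rm in}$.

A distribution $a(z_1,\dots,z_k)$ is *microcausal* if its wave front set contains no covector whose $z$-components all lie in the closed future cone, or all in the closed past cone. For a Hadamard two-point function $w$, the Wick algebra is spanned by the elements ${:}\varphi^{\otimes k}{:}_w(a)$ with $a$ microcausal and compactly supported. They are multiplied by Wick's theorem [BF00, HW01].

A linear functional $\omega$ is *regular* if
$$\omega({:}\varphi^{\otimes m}{:}_w(a))=\langle a,\omega_m\rangle$$
with smooth symmetric functions $\omega_m$ that solve the wave equation in each variable. This description of states is due to Hollands and Ruan [HR02].

We apply the definition of microcausality also to distributions $a(\epsilon;z_1,\dots,z_k)$, using the cones of $\mathbf g_\epsilon$, and then speak of a *microcausal family*. Covectors proportional to $d\epsilon$ are thereby excluded.

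In cell coordinates, $w_\epsilon=Rw_{\rm in}$ is a *smooth Hadamard family*. This means that every covector in its wave front set, as a distribution of $(\epsilon,z,z')$, has nonzero null components in $z$ and $z'$ with the Hadamard orientation. For $\tau<-1$ this is read off from the explicit formula. It persists for later times by propagation of singularities and because each $\epsilon$-derivative of the solution of the Cauchy problem costs one spacetime derivative.

We fix time-ordered products as constructed in [HW02, HW05]. We use the following properties.

- **T1.** They are local and covariant, and they admit the Wick expansion.
- **T2.** They satisfy causal factorization and unitarity.
- **T3.** Let the arguments have total dimension $D$. Then $R^{D/2}$ times their product for the metric $R\mathbf g$, expressed through $R^{1/2}\varphi$, is a polynomial in $\log R$. Its degree is bounded in terms of the arguments.
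- **T4.** For a smooth family of metrics and a smooth Hadamard family, the coefficients of the Wick expansion are microcausal families.

### 2.4 Interacting fields

**Assumption 2.1.** The vertex $\mathcal L$ is a real scalar polynomial in $\varphi$, the curvature and their covariant derivatives. Each monomial has dimension at least $8$, and degree at most $N_0$ in $\varphi$, where $N_0\ge2$.

Let $\theta(\tau)$ be smooth, with $\theta=0$ for $\tau\le1$ and $\theta=1$ for $\tau\ge2$. Let $\chi(r)$ be supported in $r>r_0$ and equal to $1$ for $r\ge r_1$. The switching functions are
$$g_s=\theta(\tau-s)\chi(r),\qquad s\ge 0.$$

Write $\mathcal L(g)=\int g\mathcal L\,d\mathrm{vol}$ and $S(g)=\operatorname{Texp}(i\lambda\mathcal L(g))$. For a smeared local field $F$, the Bogoliubov formula gives the formal power series
$$F_g=-i\,\partial_\beta\,S(g)^{-1}\operatorname{Texp}\big(i\lambda\mathcal L(g)+i\beta F\big)\big|_{\beta=0}.$$
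Higher derivatives give the time-ordered products of interacting fields. By T2 these objects depend only on $g$ near the causal past of the support of $F$. So they are defined for $g=g_s$, although $g_s$ is not compactly supported.

An *observable* $O$ is a product of interacting fields, or of their time-ordered products, with $g=g_0$ and with test functions supported in $\{\tau>2,\ r>r_1\}$. The cutoff $\chi$, which acts only inside the hole, has no effect on $O$. We write $O(t)$ for the observable with test functions translated by $t\ge0$ in $\tau$. Translations also act on the Wick algebra of $\mathcal M_+$ by endomorphisms $\alpha_t$.

## 3 Idea of the proof

There is no spectrum condition in the Unruh state, so the infrared index cannot be defined in momentum space. We define it as a power of the radius.

In cell coordinates both the metric and outgoing radiation vary on the unit scale. A vertex of dimension $8$ carries the factor $R^{-2}$, and these factors multiply under products. Two losses must be set against this gain:

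- integration over the cells at radius of order $R$ costs a factor $R$;
- integration over time of a wave emitted from a cell costs a factor $R^{1/2}$.

Since $2>3/2$, the result is finite.

The time integral converges only if at least one line carries a wave with localized Cauchy data. This is provided by a commutator, in which all other terms cancel.

## 4 Mathematical preliminaries

Put $\delta=1/(4N_0)$ and $\kappa=\delta/8$. Let $Z$ range over the vector fields $\partial_\tau$, $r\partial_r$, $r^{-1/2}\Omega_a$. They are uniformly equivalent to the derivatives in cell coordinates. For a function $f$ on $\mathcal M_+^m$ put
$$|f|_k=\prod_{i=1}^m r_i^{1/2-\delta}\sum_{|\beta_1|,\dots,|\beta_m|\le k}|Z_1^{\beta_1}\cdots Z_m^{\beta_m}f| .$$

Let $\mathcal Y_m$ be the space of smooth solutions in each variable with $\sup|f|_k<\infty$ for all $k$. Put $\mathcal Y_0=\mathbb C$ and $\mathcal Y=\prod_m\mathcal Y_m$. The simultaneous translation $T_s$ of all arguments by $s\ge0$ does not increase these seminorms. For a function $\mu\ge0$ on $[0,\infty)$ we write
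$$[\mu]=\sup_\tau\langle\tau\rangle^\kappa\mu(\tau)+\int_0^\infty\langle\tau\rangle^\kappa\mu(\tau)\,d\tau .$$

Fix a large $R_0$. For $r\ge R_0$ we use the coordinates $(u,x,\mathbf n)$ with $x=1/r$, and we put $\psi=r\phi$. For $p\ge1$ define
$$\mathsf N_{k,p}(\phi)^2=\sum_{|\beta|\le k+1}\|\partial^\beta\phi\|^2_{L^2(\Sigma\cap\{r_0\le r\le R_0\})}+\sum_{i+j\le k}\sum_Y\int_{\Sigma\cap\{r\ge R_0\}}x^{1-p}\,|Y\partial_u^i(x\partial_x)^j\psi|^2\,\frac{dx}{x}\,d\mathbf n ,$$
where $Y\in\{\partial_u,\ x\partial_x,\ x^{1/2}\nabla,\ x^{1/2}\}$.

Suppose that the data of $\phi$ are supported within a fixed distance of $c$. Their support has solid angle $O(R^{-1})$. Therefore
$$\mathsf N_{k,p}(\phi)\lesssim R^{(p-1)/2}\,\|\text{data of }R^{1/2}\phi\|_{C^{k'}}, \tag{4.1}$$
where the last norm is taken in cell coordinates.

We need one result on the classical wave equation. Let $\Sigma_s$ consist of $\{\tau=s,\ r_0\le r\le R_0\}$ and the outgoing null cone attached to it. Let $E_k(s)$ be the sum of:

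- the non-degenerate energy fluxes of $\partial_\tau^j\phi$, $j\le k$, through $\Sigma_s$;
- the squared $L^2$ norms of all derivatives of order at most $k+1$ on the spacelike part of $\Sigma_s$.

Integrated local energy decay, in its higher-order form including the red-shift estimate [DR09, DR10, DR13], states that
$$\sum_{|\beta|\le k}\int_s^\infty\|\partial^\beta\phi\|^2_{L^2(\Sigma_{s'}\cap\{r\le2R_0\})}\,ds'\lesssim E_{k'}(s),\qquad s\ge0 . \tag{4.2}$$

The next proof uses the $r^p$ method of [DR10], with a radial commutation as in [Mos16, AAG18]. We give it in full because we cannot commute with $\Omega_a$, each of which would cost a factor $R^{1/2}$.

**Proposition 4.1.** Let $\phi$ be a smooth solution in $\mathcal M_+$ with compactly supported data. Let $\mu_k(\tau)$ be the supremum of $|\phi|_k$ at time $\tau$. Then
$$\text{(A)}\quad\sup\mu_k\lesssim\mathsf N_{k',1}(\phi),\qquad\qquad\text{(B)}\quad[\mu_k]\lesssim\mathsf N_{k',2}(\phi).$$

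*Proof.* We may take $\phi$ real. With $a=x^2-2Mx^3$, the equation reads
$$2\partial_u\partial_x\psi+\partial_x(a\partial_x\psi)+\Delta\psi-2Mx\psi=0 . \tag{4.3}$$
The function $\psi$ vanishes for $u\ll0$. It is smooth up to $x=0$, because the conformally rescaled metric is.

*Step 1: the multiplier identity.* Put $\psi_j=\partial_x^j\psi$ and $q=2j+2-p$, where $0<p<2$. Apply $\partial_x^j$ to (4.3) and multiply by $x^q\psi_{j+1}$. After integration over the sphere,
$$\partial_u(x^q\psi_{j+1}^2)+\tfrac12\partial_x\big(ax^q\psi_{j+1}^2-x^q|\nabla\psi_j|^2\big)+\big(j+\tfrac p2+O((j+1)x)\big)x^{q+1}\psi_{j+1}^2+\tfrac q2x^{q-1}|\nabla\psi_j|^2=x^q\psi_{j+1}\mathcal R_j . \tag{4.4}$$
Here $\mathcal R_0=2Mx\psi$, and $|\mathcal R_j|\lesssim|\psi_j|+|\psi_{j-1}|$ for $j\ge1$. Both bulk coefficients on the left are positive if $R_0$ is large. The boundary term at $x=0$ vanishes since $q>0$.

We also use the Hardy inequality
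$$\int_0^Xx^{1-p}\psi^2dx\lesssim\int_0^Xx^{3-p}\psi_1^2\,dx+X^{2-p}\psi(X)^2 .$$
For $j=0$ it allows the right side of (4.4) to be absorbed, because $\mathcal R_0$ contains a factor $x$. For $j\ge1$ the right side is at most a small multiple of $x^{q+1}\psi_{j+1}^2$ plus $Cx^{q-1}(\psi_j^2+\psi_{j-1}^2)$. The latter is controlled by the estimates for smaller $j$. The same argument applies to $\partial_u^i\psi$.

*Step 2: integrated estimates.* Define
$$B_{k,p}(s)=\sum_{|\beta|\le k+1}\|\partial^\beta\phi\|^2_{L^2(\Sigma_s\cap\{r\le R_0\})}+\sum_{i+j\le k}\int_{\Sigma_s\cap\{r\ge R_0\}}x^{2j+1-p}\big(|x\partial_u^i\psi_{j+1}|^2+|\nabla\partial_u^i\psi_j|^2+|\partial_u^i\psi_j|^2\big)dx\,d\mathbf n .$$
Only the part of $\Sigma_s$ in $\tau\ge0$ is included, so $s$ may be negative.

Integrate (4.4) over the far region between $\Sigma$ and $\Sigma_0$. The boundary terms on $\Sigma$ are bounded by $\mathsf N_{k,p}^2$. Conservation of the Killing energy in the same region gives $E_k(0)\lesssim\mathsf N_{k,1}^2$. Next integrate to the future of $\Sigma_0$, bounding the terms at $r=R_0$ by (4.2). We obtain
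$$\int_{\mathbb R}B_{k,p}\,ds\lesssim\mathsf N_{k',p}^2,\qquad1\le p<2 . \tag{4.5}$$

The flux in (4.4) through $\Sigma_s$ is at most $B_{k,p+1}(s)$, and $E_k(s)\lesssim B_{k,1}(s)$. Integration to the future of $\Sigma_s$ therefore gives
$$\int_s^\infty B_{k,p}\,ds'\lesssim B_{k',p+1}(s),\qquad0<p<1,\quad s\ge0 . \tag{4.6}$$

Put $\eta=\delta/2$. By (4.5) and (4.6), both $\int_0^\infty sB_{k,1-\eta}$ and $\int_0^\infty B_{k,2-\eta}$ are bounded by $C\mathsf N_{k',2}^2$. Hölder's inequality gives
$$s^\eta B_{k,2-2\eta}\le(sB_{k,1-\eta})^\eta B_{k,2-\eta}^{1-\eta}.$$
Multiply (4.6), with $p=1-2\eta$, by $s^\eta$ and integrate. Together with (4.5), this yields
$$\int_{\mathbb R}\langle s_+\rangle^{1+\eta}B_{k,1-2\eta}(s)\,ds\lesssim\mathsf N_{k',2}^2,\qquad s_+=\max(s,0). \tag{4.7}$$

*Step 3: pointwise estimates.* By (4.3), $(x\Delta)^l\psi$ is a combination of derivatives $\partial_u^i(x\partial_x)^j\psi$ with bounded coefficients. Hence $B_{k',p}$ also controls the $H^1(S^2)$ norms of all $Z^\beta\psi$ with $|\beta|\le k$.

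We apply the Sobolev inequality in $(u,\log x)$ on a domain of unit size. On the sphere we use
$$\|f\|_\infty^2\lesssim\|f\|^2_{H^{1+\eta}}\lesssim x^{-\eta}\big(\|f\|_{H^1}^2+x\|f\|_{H^2}^2\big).$$
At a point of $\Sigma_s$ this gives $x^{2-p+\eta}|Z^\beta\psi|^2\lesssim\int_{|s'-s|\le C}B_{k',p}\,ds'$.

Take $p=1-2\eta$, and note that $\tau=s+\log(r/R_0)$ in the far region. Summing over the shells $r\sim R_0e^l$, we find
$$\mu_k(\tau)^2\lesssim\sum_{l\ge0}e^{-\eta l}\int_{|s-\tau+l|\le C}B_{k',1-2\eta}(s)\,ds .$$
The region $r\le R_0$ is covered by the ordinary Sobolev inequality.

Part (A) now follows from (4.5) with $p=1$. By (4.7), both the supremum and the integral of $\langle\tau\rangle^{1+\eta}\mu_k^2$ are bounded by $C\mathsf N_{k',2}^2$. Since $2\kappa<\eta$, the Cauchy–Schwarz inequality gives (B). ∎

The next lemma controls the long-range part of the vacuum correlations. Let $\mathcal O_c$ be a neighborhood of $c$ of fixed radius in the slab $-1\le\tau\le2$. Let $\zeta_c$ be a compactly supported cutoff on $\Sigma$, fixed in cell coordinates and equal to one on a much larger neighborhood.

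For $z\in\mathcal O_c$ we write
$$w_{\rm in}(z,y)=w^\flat(z,y)+w^\sharp(z,y).$$
The two terms are the solutions in $y$ obtained by multiplying the Cauchy data by $\zeta_c$ and by $1-\zeta_c$. We split $w_{\rm in}(y,z)$ in the same way. The two $\sharp$ parts coincide, since the data of the commutator function vanish on the support of $1-\zeta_c$.

**Lemma 4.2.** The function $R^{1/2}w^\sharp(z,\cdot)$ and each of its derivatives in the cell coordinates of $z$ are bounded in $\mathcal Y_1$, uniformly in $c$ and $z\in\mathcal O_c$.

*Proof.* We first consider the Minkowski two-point function, for two distant points $(u,x,\mathbf n)$ and $(u',x',\mathbf n')$ with $|\tau|,|\tau'|\le3$. It equals $xx'/(4\pi^2Q)$, where
$$Q=|\mathbf n-\mathbf n'|^2+2(u-u')(x-x')-xx'(u-u')^2 .$$
Put $x_*=\max(x,x')$ and $\ell=1+|\log(x/x')|$. Since $u-u'=\log(x/x')+O(1)$, we have
$$Q\gtrsim|\mathbf n-\mathbf n'|^2+x_*\ell .$$
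For any product $\mathcal Z$ of the fields $Z$ acting on either point,
$$|\mathcal ZQ|\lesssim Q,\qquad|\mathcal Z\partial_uQ|\lesssim x_*,\qquad|\mathcal Zx\partial_xQ|\lesssim x\ell^2,\qquad|\mathcal Zx^{1/2}\nabla Q|\lesssim(xQ)^{1/2}.$$

The function to be estimated is $\psi=x'^{1/2}/Q$, up to a harmless factor. For $b>1$ we have $\int Q^{-b}d\mathbf n\lesssim(x_*\ell)^{1-b}$. The four choices of $Y$ in $\mathsf N_{k,1}^2$ therefore contribute, after integration over the sphere, at most constant multiples of
$$\ell^{-3},\qquad\ell e^{-\ell},\qquad e^{-\ell},\qquad\min(x,x').$$
These are integrable against $dx/x$, uniformly in $x'$. We also obtain
$$\int|\mathcal Z\psi|^2d\mathbf n\lesssim1 . \tag{4.8}$$
If one of the points lies in a bounded region, we use Cartesian coordinates for it. The same bounds then hold with its $x$ or $x'$ replaced by $1$.

We now pass to $\mathbf g$. In the variable $z$, propagation from the flat region takes place within a bounded distance and is uniformly continuous in the $C^\infty$ topology, by (2.2). In the variable $y$, the rescaled metrics differ by $O(x^2)$. So the jets on $\Sigma$ change by $O(x^2)$ times the local norms of the flat solution. By (4.8), this adds $O(1)$ to $\mathsf N_{k,1}^2$.

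Finally, multiply the data by $1-\zeta_c$ and by a cutoff at $r\sim\Lambda$. This affects the estimate only in a bounded number of dyadic shells, and so adds $O(1)$ by (4.8). We apply Proposition 4.1(A) and let $\Lambda\to\infty$, using finite propagation speed. ∎

## 5 Product

**Definition 5.1.** A family $(A_c)$ of elements of the Wick algebra, supported in $\mathcal O_c$, has *index* $\sigma$ and *degree* $N$ if the following holds. In cell coordinates, $A_c$ is a finite sum of terms
$$R^{-\sigma'}(\log R)^l\,{:}(R^{1/2}\varphi)^{\otimes k}{:}_{w_{\rm in}}(a(\epsilon)),\qquad\sigma'\ge\sigma,\quad k\le N,$$
where each $a$ is a fixed microcausal family, defined near $\epsilon=0$. For the additional cell we require only the bound on the degree.

**Lemma 5.2.**

(A) Indices and degrees add under products.

(B) The coefficient $K_{n,c}$ of $\lambda^n$ in $K_c:=(\lambda\mathcal L(\theta'\chi\chi_c))_{g_0}$ has index $2n$ and degree $nN_0$.

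*Proof.* (A) By Wick's theorem, we have to contract two microcausal families $a$ and $a'$ with copies of $w_\epsilon$. We use Hörmander's rules for products and integrals [Hör90, §8.2].

The contracted variables of one factor, say $a'$, carry covectors in the closed future cone. Those of the other factor carry covectors in the closed past cone. Suppose that all uncontracted covectors lie in the closed future cone. Then the whole covector of $a'$ vanishes, including its $\epsilon$-component. Hence so do those of the factors $w_\epsilon$, and then that of $a$. The past cone is treated in the same way. This shows that the contraction exists and is a microcausal family.

(B) Under $\mathbf g=R\mathbf g_\epsilon$, a smeared monomial of dimension $D\ge8$ acquires the factor $R^{2-D/2}\le R^{-2}$. By T3, a time-ordered product of $j$ vertices is therefore a sum of terms of order $R^{-2j}$ or smaller, times polynomials in $\log R$.

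By Lagrange interpolation, the coefficients of these polynomials are combinations of time-ordered products for finitely many constant multiples of $\mathbf g_\epsilon$. By T1 and T4, their kernels are microcausal families.

By T2, we may cut off $g_0$ in $K_c$ outside a fixed neighborhood of $c$. Then $K_{n,c}$ is a combination of products of time-ordered products with $n$ vertices in total, and (A) applies. ∎

**Theorem 5.3.** Let $(A_c)$ have index $\sigma$ and degree $N$, with $\sigma-N\delta>3/2$. Assume one of the following.

1. The $A_c$ are supported in $\mathcal M_+$. Normal ordering refers to $w=w_{\rm in}+d$, with $d\in\mathcal Y_2$ symmetric, and $\omega\in\mathcal Y$.
2. $w=w_{\rm in}$ and $\omega=\omega_{\rm in}$.

Then
$$(\mathcal B\omega)(B):=\int dc\ \omega(i[B,A_c])$$
is a regular functional on the algebra of $\mathcal M_+$, and $(\mathcal B\omega)_0=0$. For all $m\ge1$ and $k$ there are a continuous seminorm $\|\cdot\|$ on $\mathcal Y$ and a function $\mu$ with $[\mu]<\infty$, both independent of $\omega$, such that
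$$|(\mathcal B\omega)_m|_k\le\|\omega\|\sum_{i=1}^m\mu(\tau_i). \tag{5.1}$$

*Proof.* For a given $B$, only a bounded set of cells contributes, by causality. We expand $\omega(i[B,A_c])$ by Wick's theorem. Each variable $z$ of a kernel $a$ of $A_c$ is then paired in one of three ways:

- with another variable of $a$, through $d$, which arises from the change of normal ordering;
- with an argument of one of the functions of $\omega$;
- with a variable $y_i$ of $B$, through $w$.

The lines of the last kind occur in the combination
$$\prod_{i\in J}w(y_i,z_i)-\prod_{i\in J}w(z_i,y_i).$$
We write each factor as its $\flat$ part plus $w^\sharp+d$. The function $w^\sharp+d$ is the same in both products. Hence *all terms without a $\flat$ line cancel*. In particular, $(\mathcal B\omega)_0=0$.

Each remaining term has the form
$$R^{-\sigma'}(\log R)^l\Big\langle a(\epsilon),\ \prod_{i\in I}R^{1/2}w^\flat(z_i,y_i)\ f(z',y')\Big\rangle,\qquad I\ne\emptyset, \tag{5.2}$$
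or the same form with the arguments of all $\flat$ lines reversed. Here $z'$ and $y'$ denote the remaining variables.

The function $f$ is a product of factors $w^\sharp$, $d$ and a function of $\omega$, with a factor $R^{1/2}$ for each variable $z'$. By Lemma 4.2 and the definition of $\mathcal Y$, every derivative of $f$ in $z'$ is bounded by $CR^{N\delta}\|\omega\|$ in the seminorms of $\mathcal Y$ with respect to $y'$.

For a smooth function $f(z')$, the distribution $\langle a(\eps),w_\epsilon^{\otimes|I|}\otimes f\rangle$ is smooth in $\epsilon$ and the variables $y_i$, $i\in I$. Indeed, a singularity would require a covector of $a$ with all its $z$-components in one closed cone. By the closed graph theorem, this smooth function depends continuously on $f$.

It follows that (5.2) is a solution in each $y_i$, $i\in I$, whose Cauchy data are smooth and supported in $\operatorname{supp}\zeta_c$. After multiplication by $R^{1/2}$ for each of these variables, all cell derivatives of the data are $O(R^{-\sigma+N\delta}(\log R)^l\|\omega\|)$.

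We expand these data in Fourier series in cell coordinates, multiplied by a slightly larger cutoff. Then (5.2) becomes
$$\sum_{(\nu_i)}\ \prod_{i\in I}e_{c,\nu_i}(y_i)\ F_{(\nu_i)}(y'),$$
where $e_{c,\nu}$ is the solution whose rescaled data are a single cut-off mode. The coefficients $F_{(\nu_i)}$ decrease rapidly in the $\nu_i$ and satisfy the bound just stated.

By (4.1) and Proposition 4.1, up to a power of $\langle\nu\rangle$, the solution $e_{c,\nu}$ is bounded in $\mathcal Y_1$ and has $[\mu_k]\lesssim R^{1/2}$. We use the second bound for one $i\in I$ and the first for all the others. This gives (5.1) for a single cell, with
$$[\mu]\lesssim R^{1/2-\sigma+N\delta}(\log R)^l .$$
The right side is integrable with respect to $dc=dR\,d\mathbf n_0$.

We have computed the functions $(\mathcal B\omega)_m$ using smooth kernels for $B$. They represent the functional on microcausal kernels as well, because smooth kernels are dense and the product is sequentially continuous [HW01]. ∎

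For $K_{n,c}$ we have $\sigma-N\delta=7n/4>3/2$. We denote the corresponding maps by $\mathcal B_n$ and put $\mathcal B=\sum_{n\ge1}\lambda^n\mathcal B_n$.

## 6 Splitting

The following form of causal factorization uses the time-averaged interaction of Fredenhagen and Lindner [FL14].

**Lemma 6.1.** Multiply $\chi$ by a cutoff at a large radius, and put $K=(\lambda\mathcal L(\theta'\chi))_{g_0}$. For a regular functional $\omega$ there are functionals $\omega^t$ such that $\omega(O(t))=\omega^t(O)$ for all observables $O$, and
$$\omega^t(B)=\omega(\alpha_tB)+\int_0^t\omega^s\big(i[\alpha_{t-s}B,K]\big)\,ds . \tag{6.1}$$

*Proof.* Put $V_s=S(g_s)^{-1}S(g_0)$. By T2, this is independent of a common cutoff of the two switching functions at late times.

The test functions of $O(t)$ are supported later than $g_0-g_t$. Causal factorization and covariance therefore give
$$O(t)=V_t^{-1}\alpha_t(O)V_t .$$
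We set $\omega^t(B)=\omega(V_t^{-1}\alpha_t(B)V_t)$.

Each coefficient of $\omega(V_s^{-1}BV_s)$ is a distribution evaluated on the switching functions, and so is smooth in $s$. The Bogoliubov formula gives $\partial_sV_s=i\alpha_s(K)V_s$. Hence
$$\partial_s\,\omega(V_s^{-1}BV_s)=\omega\big(V_s^{-1}\,i[B,\alpha_sK]\,V_s\big).$$
We replace $B$ by $\alpha_tB$ and integrate over $[0,t]$. ∎

**Lemma 6.2.** Let $\mathcal B_*$ satisfy (5.1) and $(\mathcal B_*\omega)_0=0$. Let $\omega(s)\in\mathcal Y$ be continuous in $s$, with $\omega(s)=\omega(\infty)+O(\langle s\rangle^{-\kappa})$. Then, in $\mathcal Y$,
$$\int_0^tT_{t-s}\mathcal B_*\omega(s)\,ds=\int_0^\infty T_s\mathcal B_*\omega(\infty)\,ds+O(\langle t\rangle^{-\kappa}).$$
The integrals are taken pointwise.

*Proof.* The integral on the right belongs to $\mathcal Y$ because $\mu$ is integrable. The difference of the two integrals is bounded by a sum of terms
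$$C\int_0^t\mu(\tau_i+t-s)\langle s\rangle^{-\kappa}ds+C\int_t^\infty\mu(\tau_i+s)\,ds .$$
We split the first integral at $s=t/2$. Each part is at most $C[\mu]\langle t\rangle^{-\kappa}$, uniformly in $\tau_i\ge0$. ∎

## 7 Existence of the weak adiabatic limit

We begin with the free theory. Applying classical decay estimates to a smooth difference of two-point functions is an idea used in [HWZ20].

**Theorem 7.1.** There is a real symmetric $d\in\mathcal Y_2$ with $T_td=O(\langle t\rangle^{-\kappa})$ such that $w=w_{\rm in}+d$ is a stationary Hadamard two-point function on $\mathcal M_+$. Moreover, $T_tw_{\rm in}=w-T_td$.

*Proof.* Put $b=(\partial_\tau+\partial_{\tau'})w_{\rm in}$. Let $P=\partial_\mu\sqrt{|\mathbf g|}\,\mathbf g^{\mu\nu}\partial_\nu$, let $G$ be its retarded inverse, and let $\dot P=[\partial_\tau,P]$. Then
$$b+(G\dot P\otimes1+1\otimes G\dot P)w_{\rm in}$$
is a bisolution which vanishes for $\tau,\tau'<-1$. It therefore vanishes everywhere.

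For $y,y'\in\mathcal M_+$ this identity says that
$$b(y,y')=\int dc\ \omega_{\rm in}\big(i[\varphi(y)\varphi(y'),A_c]\big),\qquad A_c=\frac12\int\chi_c\,\partial_\tau\big(\sqrt{|\mathbf g|}\,\mathbf g^{\mu\nu}\big)\,{:}\partial_\mu\varphi\,\partial_\nu\varphi{:}\ d^4z .$$
By (2.2), the family $(A_c)$ has index $2$ and degree $2$. Case 2 of Theorem 5.3 shows that $b$ satisfies (5.1).

We put $d=\int_0^\infty T_sb\,ds$. Then $T_td=\int_t^\infty T_sb\,ds=O(\langle t\rangle^{-\kappa})$ and $(\partial_\tau+\partial_{\tau'})d=-b$. So $w$ is stationary and $T_tw_{\rm in}=w-T_td$. It is Hadamard because $d$ is smooth. It is positive as a limit of positive two-point functions. ∎

We call the quasi-free state $\omega_U$ defined by $w$ the *Unruh state*, since it is the late-time limit of the incoming vacuum. We do not use its description by modes on the past horizon.

From now on, normal ordering refers to $w$. Thus $T_s\omega=\omega\circ\alpha_s$, and the functions of $\omega_U$ are $(1,0,0,\dots)$. We call $\omega\in\mathcal Y[[\lambda]]$ *admissible* if
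$$T_t\omega=\omega_U+O(\langle t\rangle^{-\kappa})$$
in each order. The state $\omega_U$ is admissible. So is $\omega_{\rm in}$, whose functions are sums of products of factors $-d$.

**Theorem 7.2.** Suppose that Assumption 2.1 holds. For every observable $O$ there is a formal power series $\mathrm W(O)$ with the following properties.

(A) For every admissible $\omega$, in each order of $\lambda$,
$$\omega(O(t))=\mathrm W(O)+O(\langle t\rangle^{-\kappa}).$$

(B) $\mathrm W(O(s))=\mathrm W(O)$ for all $s\ge0$.

(C) The Wightman and Green functions defined by $\mathrm W$ do not depend on the switching profile $\theta$.

*Proof.* Define $\omega(t)\in\mathcal Y[[\lambda]]$, recursively in the order, by
$$\omega(t)=T_t\omega+\int_0^tT_{t-s}\mathcal B\omega(s)\,ds . \tag{7.1}$$
This is possible by Theorem 5.3. The solution is continuous in $t$, since $\partial_\tau$ is one of the fields $Z$.

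Fix $O$, $t$ and the order. Iteration of (6.1) terminates and expresses $\omega(O(t))$ through finitely many nested commutators. By finite propagation speed, only a bounded set of cells contributes to them. We may therefore remove the radial cutoff of Lemma 6.1 and replace $K$ by $\int K_c\,dc$. The result is the iteration of (7.1), so
$$\omega(O(t))=\omega(t)(O).$$

We prove by induction on $n$ that the coefficients satisfy $\omega^{(n)}(t)=\omega_\infty^{(n)}+O(\langle t\rangle^{-\kappa})$ in $\mathcal Y$, where
$$\omega_\infty^{(0)}=\omega_U,\qquad\omega_\infty^{(n)}=\sum_{j=1}^n\int_0^\infty T_s\mathcal B_j\,\omega_\infty^{(n-j)}\,ds .$$
For $n=0$ this is admissibility. For $n\ge1$, the first term of (7.1) is $O(\langle t\rangle^{-\kappa})$. The integral contains only lower orders of $\omega(s)$, so Lemma 6.2 applies to it.

The functional $\omega_\infty$ does not depend on $\omega$. Each coefficient of $O$ is given by finitely many compactly supported kernels. Hence (A) holds with $\mathrm W(O)=\omega_\infty(O)$. Part (B) follows from (A).

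For (C), let $\tilde g$ be the switching function built from another profile, and let $\tilde O$ be the corresponding observable. Put $g^\beta=(1-\beta)g_0+\beta\tilde g$ and $U_\beta=S(g^\beta)^{-1}S(\tilde g)$, with cutoffs as in Lemma 6.1. Causal factorization gives $\tilde O(t)=U_0^{-1}O(t)U_0$. Moreover,
$$U_1=1,\qquad\partial_\beta U_\beta=-i\big(\lambda\mathcal L(\tilde g-g_0)\big)_{g^\beta}\,U_\beta .$$

In each order this generator is a polynomial in $\beta$, and Lemma 5.2 applies to its coefficients. Iterating as above, we find $\omega(\tilde O(t))=\tilde\omega(O(t))$. In each order, $\tilde\omega-\omega$ is a finite sum of terms satisfying (5.1).

Since $\mu(\tau)\lesssim\langle\tau\rangle^{-\kappa}$, the functional $\tilde\omega$ is admissible. Part (C) now follows from (A). ∎

**Remark 7.3.** By stationarity, $\omega_U$ extends to the Schwarzschild region $r>r_0$ with $\tau\in\mathbb R$. There $\omega_U(O(t))$ is the expectation value of fixed interacting fields with the switching function $\theta(\tau+t)\chi$. Thus Theorem 7.2 gives the weak adiabatic limit in the Unruh state for this family of switching functions.

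### Comparison with the method due to Duch

The induction resembles that of [Duc17]: an index is carried through products, a commutator removes the terms that do not decay, and a causal integration preserves the estimate.

The sources of the estimates differ. In [Duc17] the gain comes from the small phase space of massless particles, through the spectrum condition. Here it comes from the scaling of the vertices in boosted cells, and the spectrum condition enters only in its microlocal form. The splitting relies on the decay of classical waves in place of a Fourier estimate. No normalization condition beyond T1–T4 is needed, because the vertices have high dimension.

## 8 Summary and outlook

We have constructed, in all orders, the stationary Wightman and Green functions of an interacting massless field on a radiating Schwarzschild black hole. They are the late-time limits of the correlation functions that evolve from the incoming vacuum.

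The result has three limitations.

1. The proof needs index greater than $3/2$ for a single vertex, that is, dimension greater than $7$. Lower dimensions, in particular $\varphi^4$, would require cancellations that our estimates do not capture.
2. The functional $\mathrm W$ is normalized and Hermitian, and it is a coefficientwise limit of states. Positivity in the sense of formal power series does not automatically pass to such limits, and we have not proved it.
3. The series are formal, and the background is fixed and non-rotating.

There is no conflict with [AGP16], which concerns a massive field with a quartic potential.
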